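# Delta characters and invariant differentials: the integral theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurney, Pandit and Saha proved that the map $\Upsilon$ from primitive delta characters to invariant differentials is injective with torsion cokernel, for semi-abelian schemes over a $p$-adic ring with finite residue field. They asked for the cokernel. We extend their theorem to all smooth commutative groups and all perfect residue fields, and we determine the cokernel. It depends only on the formal group, and it vanishes exactly when that group is a formal $\mathcal O$-module. For $p$-typical jets, $\Upsilon$ is therefore always an isomorphism. For abelian schemes over $W(k)$ we also determine the Borger–Saha module inside integral crystalline cohomology.

## 1. Introduction

### Setting

Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$, with uniformizer $\pi$ and residue field $\mathbb F_q$. Write $q=p^f$, $v(\pi)=1$ and $e=v(p)$. Let $k\supset\mathbb F_q$ be a perfect field, and put $R=\mathcal O\otimes_{W(\mathbb F_q)}W(k)$ and $K=R[1/\pi]$. Let $\phi$ be the $\mathcal O$-automorphism of $R$ lifting the $q$-power map. There is no restriction on $p$, $e$ or $f$.

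A *group* means a smooth commutative $\pi$-adic formal group scheme $G$ of finite type over $R$. We write $g$ for its relative dimension, $G_0$ for its special fibre, $\widehat G$ for its formal group, and $\omega=(\operatorname{Lie}G)^*$ for its invariant differentials. We call $\widehat G$ a *formal $\mathcal O$-module* if $[c]=\exp_G\circ\, c\circ\log_G$ has coefficients in $R$ for every $c\in\mathcal O$. This is automatic when $\mathcal O=\mathbb Z_p$.

The $\pi$-typical jet spaces sit in exact sequences $0\to N^nG\xrightarrow{\iota}J^nG\xrightarrow{u}G\to0$. Following Buium [B1] and Borger–Saha [BS], put

$$X=X(G)=\varinjlim \operatorname{Hom}(J^nG,\mathbb G_a),\qquad L=\varinjlim \operatorname{Hom}(N^nG,\mathbb G_a),$$

$$X_{\rm prim}(G)=X/\phi^*X,\qquad H_\delta(G)=L/\iota^*\phi^*X .$$

The lateral Frobenius gives a semilinear operator $\mathfrak f^*$ on $H_\delta(G)$. Differentiating at the origin along the zeroth Witt coordinate gives $\Upsilon:X_{\rm prim}(G)\to\omega$. For a formal abelian scheme $A$, pushing out $J^nA$ along characters of $N^nA$ gives $\Phi:H_\delta(A)\to H^1_{\rm dR}(A/R)$.

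### Previous results

Buium [B1, B2] introduced delta characters and related them to the characteristic polynomial of Frobenius. Pandit and Saha [PS] proved freeness results for $X_{\rm prim}$ and $H_\delta$. The best general comparison results we know are the following. Both assume $k=\mathbb F_q$, so that $\phi$ is the identity on $R$.

* Gurney, Pandit and Saha [GPS, Theorems 1.1 and 1.2] proved for semi-abelian $G$ that $\mathfrak f^*$ is bijective on $H_\delta(G)_K$, and that $\Upsilon$ is injective with torsion cokernel. They posed the problem of determining how far $X_{\rm prim}(G)$ is from $\omega$.
* Pandit [Pa] proved that $\Phi_K$ identifies $H_\delta(A)_K$ with the smallest subisocrystal of $H^1_{\rm cris}(A_0)_K$ containing $\omega$. He deduced that $\Phi_K$ is onto if $J^1A$ has no nonzero character. Mishra and Saha [MS] expressed the dimension of this subisocrystal through the orders of the primitive characters.

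These are comparisons up to isogeny. Explicit characters give integral information for $\mathbb G_m$ and for elliptic curves [B1, BS, PS, GPS].

### New results

Let $\widehat P=R\{\{\phi\}\}$ be the twisted power series ring. Let $\widehat X$ be the module of integral delta characters of the formal group $\widehat G$, with infinite order allowed. It is defined precisely in §2.

**Theorem A.** *Let $G$ be any group.*

1. *The map $\Upsilon$ is injective, with cokernel of finite length. The space $H_\delta(G)_K$ is finite-dimensional, and $\mathfrak f^*$ is bijective on it.*
2. *We have $\widehat X=\widehat P\cdot X$. Hence the image of $\Upsilon$ is the set of constant terms of elements of $\widehat X$, and it depends only on $\widehat G$.*
3. *The map $\Upsilon$ is an isomorphism if and only if $\widehat G$ is a formal $\mathcal O$-module. In particular, if $\mathcal O=\mathbb Z_p$, then $X_{\rm prim}(G)\cong\omega$ for every $G$.*

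This applies, for example, to completed Néron models of abelian varieties with any reduction type.

Let $c(G)$ be the length of $\operatorname{coker}\Upsilon$, and put

$$t(G)=v\big(\det(\mathfrak f^*\mid H_\delta(G)_K)\big),\qquad \kappa=\max_{n\ge1}\,(v(n)-n+1).$$

Note that $\kappa=0$ exactly when $e\le p-1$.

**Theorem B.** *If $G$ is semi-abelian, then*

$$c(G)=t(G)-g+c(N^1G),\qquad 0\le c(N^1G)\le g\kappa .$$

*Moreover $c(G)\le g(ef-1+\kappa)$, with equality if $\widehat G\cong\widehat{\mathbb G}_m^{\,g}$. If $e\le p-1$, then $c(G)=t(G)-g$, and as $R$-modules*

$$\operatorname{coker}\Upsilon\cong \pi\cdot\big(H_\delta(G)/\mathfrak f^*H_\delta(G)\big).$$

**Theorem C.** *Let $\mathcal O=\mathbb Z_p$ and $\pi=p$, and let $A$ be a formal abelian scheme over $W(k)$. Let $F$ be the Frobenius of $H^1_{\rm dR}(A)=H^1_{\rm cris}(A_0/W(k))$. Put $\breve W=W(\bar k)$ and*

$$\Gamma_A=\operatorname{im}\big(A(\breve W)[p^\infty]\to A(\bar k)\big).$$

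*Then $\Phi$ is injective, its image is $\sum_{i\ge1}p^{-1}F^i\omega$, and*

$$\operatorname{coker}(\Phi)\otimes_{W(k)}\breve W\cong \operatorname{Hom}(\Gamma_A,\mathbb Q_p/\mathbb Z_p)\otimes_{\mathbb Z_p}\breve W .$$

*In particular $\operatorname{rank}H_\delta(A)=2g-\operatorname{corank}\Gamma_A$.*

For odd $p$ the kernel of reduction on $A(\breve W)$ is torsion-free. So in that case $\Phi$ is an integral isomorphism exactly when $A$ has no unramified point of order $p$.

Expanding characters in logarithms is Buium's method. Section 3 is close in spirit to the rigid-analytic treatment of Dogra and Saha [DS], and we do not claim its rational conclusions as new for abelian schemes. Section 5 adapts the functional equation method of Honda [Ho] and Hazewinkel [Ha]. The pairing in §7 is modelled on Fontaine's description of points of $p$-divisible groups [Fo]. The main new step is Theorem A(2), proved in §4.

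## 2. Symbols

A power series is *integral* if its coefficients lie in $R$. It is *bounded* if its product with some power of $\pi$ is integral. Variables denote $g$-tuples, and powers are taken componentwise.

Choose étale coordinates $x_0$ at the identity of $G$. Let $\ell=(\ell_1,\dots,\ell_g)^t$ be the logarithm of $\widehat G$. For $\eta\in\omega_K$, let $\ell_\eta$ be its formal primitive vanishing at $0$.

Since $d\ell$ is integral, Euler's identity shows that the degree $n$ part of $\ell$ has coefficients in $n^{-1}R$. Hence

$$\pi^{\kappa-1}\ell(\pi y)\in R\langle y\rangle^g,\qquad \pi^{-m}\ell(\pi^my)\ \text{is integral for some } m\ge0. \tag{1}$$

Let $x_0,x_1,\dots$ be the Witt coordinates on the jet spaces, and let $w_i=\sum_{j\le i}\pi^jx_j^{q^{i-j}}$ be the ghost components. These express the ghost homomorphisms $w_i:J^nG\to G^{\phi^i}$.

Give $x_i$ weight $q^i$, and let $\mathcal A=R[[x_0,x_1,\dots]]$ be the completion of the polynomial ring for this grading. The rule $\phi(w_i)=w_{i+1}$ extends $\phi$ to $\mathcal A$ and to $K[[x_0,x_1,\dots]]$. This extension multiplies weights by $q$ and is the $q$-power map on $\mathcal A/\pi$.

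Let $P=R\{\phi\}\subset\widehat P$ be the twisted polynomial ring. It is left Noetherian, because $\phi$ is an automorphism of $R$. Write

$$P\omega=P\otimes_R\omega=\bigoplus_i\phi^i\omega,\qquad P\omega_K=(P\omega)_K,\qquad \widehat P\omega=\prod_i\phi^i\omega .$$

For a *symbol* $\theta=\sum_i\phi^i\theta_i\in\prod_i\phi^i\omega_K$, put

$$\lambda(\theta)=\sum_i\phi^i\big(\ell_{\theta_i}(x_0)\big)=\sum_i\ell_{\theta_i}^{\phi^i}(w_i).$$

A superscript $\phi^i$ indicates action on coefficients. The map $\lambda$ is $\widehat P$-linear, and its linear terms show that it is injective. Define

$$\widehat X=\{\theta:\lambda(\theta)\in\mathcal A\}.$$

Let $\mathcal B$ be either $\mathcal A$, or a power series ring over $R$ in finitely many variables, on which $\phi$ raises each variable to its $q$-th power. Let $a\in\mathcal B^g$ have no constant term. By Dwork's lemma, $(a,\phi a,\phi^2a,\dots)$ is the ghost vector of a Witt vector over $\mathcal B$. So there is a continuous $\phi$-equivariant $R$-algebra map $\mathcal A\to\mathcal B$ with $x_0\mapsto a$. Therefore

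$$\theta\in\widehat X\quad\Longrightarrow\quad \sum_i\phi^i\big(\ell_{\theta_i}(a)\big)\in\mathcal B. \tag{2}$$

In particular $\widehat X$ is independent of coordinates and depends only on $\widehat G$.

**Lemma 2.1.** *For $m$ as in (1), we have $\widehat X\subset\pi^{-m}\widehat P\omega$.*

*Proof.* The compositional inverse of $\pi^{-m}\ell(\pi^my)$ is integral, so $a=\ell^{-1}(\pi^my)$ is integral. For this $a$, the $i$-th term of (2) is a linear form in $y^{q^i}$. Its coefficients are the $\phi^i$-conjugates of the coordinates of $\pi^m\theta_i$. ∎

Suppose that $G_0$ is connected. Then the special fibre of $J^nG$ is smooth and geometrically integral. So expansion at the origin is injective on global functions, both over $R$ and over $k$.

In characteristic zero an additive series is determined by its linear term. Hence each character of $J^nG$ has expansion $\lambda(\theta)$ for a unique symbol $\theta$ of degree at most $n$. We identify characters with their symbols. Then $\phi^*$ is multiplication by $\phi$, and

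$$X\subset P\omega_K,\qquad X=X_K\cap\widehat X,\qquad \Upsilon(\theta)=\theta_0. \tag{3}$$

By Lemma 2.1, $X$ is a finitely generated $P$-module.

Similarly, $N^nG=\operatorname{Spf}R\langle x_1,\dots,x_n\rangle$, and on it $w_0=0$ and $w_i=\pi\, w_{i-1}(x_1,\dots,x_i)$. By (1), the restriction of $\lambda(\theta)$ to $x_0=0$ is a restricted power series over $K$ for every finite symbol $\theta$. Thus

$$L=\{\theta\in\phi P\omega_K:\lambda(\theta)|_{x_0=0}\text{ is integral}\},\qquad L_K=\phi P\omega_K,\qquad H_\delta(G)=L/\phi X. \tag{4}$$

The lateral Frobenius shifts the ghost components $w_1,w_2,\dots$. So $\mathfrak f^*$ is also multiplication by $\phi$.

**Reduction to connected special fibre.** Let $G^\circ$ be the identity component of $G$, and let the integer $N\geq 1$ kill the finite étale group $G/G^\circ$. Restriction $X(G)\to X(G^\circ)$ is injective. After tensoring with $K$ it has inverse $\Theta\mapsto N^{-1}\Theta\circ[N]$.

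Sending $\Theta$ to $\Theta\circ[N]$ modulo $N$ embeds $C=X(G^\circ)/X(G)$ in $\operatorname{Hom}((G/G^\circ)_{R/N},\mathbb G_a)$. So $C$ has finite length.

Modulo $\pi$, the map $\phi^*$ is the $q$-power map on functions on reduced schemes. Hence a character in $X(G)_K$ is integral as soon as its image under $\phi^*$ is. So $\phi$ is injective on $C$, and therefore bijective.

The snake lemma now gives $X_{\rm prim}(G)=X_{\rm prim}(G^\circ)$. Iterating $X(G^\circ)=X(G)+\phi X(G^\circ)$ and using finite generation gives $\widehat PX(G)=\widehat PX(G^\circ)$. Also $H_\delta(G)_K=H_\delta(G^\circ)_K$.

From now on we assume that $G_0$ is connected.

## 3. The rational theory

Let $V$ be a smooth separated quasi-compact formal $R$-scheme, or a formal polydisc $\operatorname{Spf}R[[y]]$. Put $\mathsf H(V)=H^1_{\rm dR}(V/R)\otimes_RK$, using continuous forms. We use two standard facts.

**(F1)** *$\mathsf H(V)$ is functorial for morphisms of special fibres* (compare [BO, §2] and [Ka, §5.1]).

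We recall the construction, which needs neither properness nor a bound on $e$. Let $\alpha,\beta$ be morphisms that agree modulo $\pi$, and let $\eta$ be a closed integral $1$-form on their target. Taylor's formula defines a function $\int_\alpha^\beta\eta$ with differential $\beta^*\eta-\alpha^*\eta$. Its $n$-th term is $\pi^n/n$ times an integral function, so the series converges with bounded denominators.

Given local lifts $\alpha_a$ of a morphism of special fibres, the pullback of a Čech–de Rham cocycle $(\eta_a,h_{ab})$ is

$$\Big(\alpha_a^*\eta_a,\ \ \alpha_b^*h_{ab}+\int_{\alpha_a}^{\alpha_b}\eta_a\Big).$$

Additivity and change of variables for these integrals give independence of choices and functoriality.

In particular, the relative $q$-Frobenius defines a functorial $\phi$-semilinear operator $F$ on $\mathsf H(V)$. On a polydisc, $F[dh]=[d(h^\phi(y^q))]$, and $[dh]=0$ exactly when $h$ is bounded.

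**(F2)** *Let $A$ be a formal abelian scheme over $W(\bar k)$. Then $H^1_{\rm dR}(A)=H^1_{\rm cris}(A_0)$ is free of rank $2\dim A$, and the determinant of its $p$-Frobenius has $p$-adic valuation $\dim A$. The kernel of restriction to $H^1_{\rm dR}(\widehat A)$ is the unit-root part, which equals $H^1_{\text{ét}}(A_0,\mathbb Z_p)\otimes W(\bar k)$* (see [Ka, §V] and [MM]).

Let $D(G)\subset\mathsf H(G)$ be the space of *primitive* classes, those $c$ whose pullback under addition is $\mathrm{pr}_1^*c+\mathrm{pr}_2^*c$. It is $F$-stable and contains the classes of invariant forms. By (F1), it is an additive functor for homomorphisms of special fibres.

**Lemma 3.1.** *The space $D(G)$ is finite-dimensional. The operator $F$ is bijective on it, has nonnegative slopes, and satisfies $v(\det F)\le efg$. Restriction to $\mathsf H(\widehat G)$ is injective on $D(G)^+=\{c:F^nc\to0\}$.*

*Proof.* The ring $\breve R$ attached to $\bar k$ is the completion of a free $R$-module. Applying $R$-linear functionals $\breve R\to R$ to cochains shows that $\mathsf H(G)\otimes_R\breve R\to\mathsf H(G_{\breve R})$ is injective. All the assertions pass to $F$-stable subspaces, so we may assume $k=\bar k$.

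By Chevalley's theorem, $G_0$ has a semi-abelian quotient $S_0$ with unipotent kernel. So some $[p^n]$ factors as $G_0\to S_0\xrightarrow{\beta}G_0$.

Lift $S_0$ to a formal extension $0\to T\to S\xrightarrow{\rho}A\to0$ over $W(k)$. This is possible because abelian varieties lift formally, and extensions by $\mathbb G_m$ are points of the smooth dual. Extend scalars to $R$. The map $\beta^*:D(G)\to D(S)$ is injective, commutes with $F$, and is compatible with restriction to formal groups. So it suffices to treat $S$.

Let $\mathcal C^\bullet\subset\rho_*\Omega_S^\bullet$ be the subcomplex of $T$-invariant forms. Let $\mu:T\times S\to S$ be the action, and let $s_j$ be the standard coordinates of $T$. Define a map of complexes $\tau$, from forms on $T\times S$ to forms on $S$, as follows: discard all terms involving some $ds_j$, and take the constant Laurent coefficient in the $s_j$.

Then $\tau\mu^*$ is the projection onto $\mathcal C^\bullet$, and $\tau\,\mathrm{pr}_2^*=1$. Also $\tau\,\mathrm{pr}_1^*$ vanishes on $\mathsf H(T)$. So every primitive class $c$ satisfies $c=\tau\mu^*c$, and hence comes from $H^1(A,\mathcal C^\bullet)_K$.

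The complex $\mathcal C^\bullet/\Omega_A^\bullet$ is zero in degree $0$ and is $\mathcal O_A\otimes\omega_T$ in degree $1$. This gives an exact sequence

$$H^1_{\rm dR}(A)\to H^1(A,\mathcal C^\bullet)\to\omega_T,$$

whose last map is restriction to $T$. Moreover $\omega_{T,K}$ injects into $\mathsf H(\widehat T)$, because a nonzero combination of the series $\log(1+y_j)$ is unbounded.

We obtain an $F$-equivariant map $D(S)\to\omega_{T,K}$ whose kernel lies in $\rho^*\mathsf H(A)$. Since $F(d\log s_j)=q\,d\log s_j$, fact (F2) gives the assertions on dimension, bijectivity, slopes and determinant.

Finally, let $c\in D(S)^+$ vanish on $\widehat S$. Its image in $\omega_{T,K}$ is zero, so $c=\rho^*c'$. By the slope decomposition we may take $c'$ in the positive-slope part of $\mathsf H(A)$. The map $\widehat S\to\widehat A$ has a section as a map of formal schemes, so $c'$ vanishes on $\widehat A$. By (F2), $c'=0$. ∎

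Define $\operatorname{cl}:P\omega_K\to D(G)$ by $\operatorname{cl}(\theta)=\sum_iF^i[\theta_i]$.

**Proposition 3.2.** *We have $\ker(\operatorname{cl})=X_K$.*

*Proof.* For $\theta$ of degree at most $n$, consider the invariant form $\sigma_\theta=\sum_i w_i^*(\theta_i^{\phi^i})$ on $J^nG$. Its formal primitive is $\lambda(\theta)$. Modulo $\pi$, the map $w_i$ is $u$ followed by the relative $q^i$-Frobenius. So (F1) gives

$$[\sigma_\theta]=u^*\operatorname{cl}(\theta). \tag{5}$$

The map $u^*$ is injective on $\mathsf H(G)$. To see this, cover $G$ by affine opens $U_a$ with $J^nU_a\cong U_a\times\mathbb A^{ng}$. If $u^*(\eta_a,h_{ab})$ is the coboundary of $(h_a)$, then $dh_a=u^*\eta_a$. So $h_a$ is independent of the fibre variables and descends to $U_a$.

Thus $\operatorname{cl}(\theta)=0$ if and only if $\sigma_\theta=d\Theta$ for some $\Theta\in\Gamma(J^nG,\mathcal O_{J^nG})_K$. When normalized to vanish at the origin, such a $\Theta$ has expansion $\lambda(\theta)$, and so is additive. ∎

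Put $M=P\omega_K/X_K$. By the proposition, $M$ is the smallest subisocrystal of $D(G)$ containing the image of $\omega$.

**Proof of Theorem A(1).** By Lemma 3.1, $M$ is finite-dimensional and $\phi$ is bijective on it. By (4), multiplication by $\phi$ gives a semilinear bijection $M\to H_\delta(G)_K$ that intertwines $\phi$ and $\mathfrak f^*$. This proves the assertions about $H_\delta(G)_K$.

The snake lemma gives $X_K/\phi X_K\cong P\omega_K/\phi P\omega_K=\omega_K$. So $\Upsilon_K$ is an isomorphism.

If $\theta\in X$ and $\theta_0=0$, then $\theta=\phi\theta'$ with $\theta'\in X_K$. Since $\phi$ is injective on $\mathcal A/\pi$, the bounded series $\lambda(\theta')$ is integral. By (3), $\theta'\in X$. Hence $\Upsilon$ is injective. ∎

## 4. From formal to global characters

We first show that $\widehat X$ and $\widehat PX$ agree up to torsion. We then remove the torsion by an argument in characteristic $p$.

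**Lemma 4.1.** *The quotient $\widehat X/\widehat PX$ is killed by a power of $\pi$.*

*Proof.* Put $Y=P\omega\cap X_K$ and $M_0=P\omega/Y\subset M$. The $P$-module $Y$ is finitely generated, so $\pi^NY\subset X$ for some $N$.

The slopes of $M$ are nonnegative, so $M_0$ is a lattice. By Fitting's lemma, $M_0=M_0^{\rm u}\oplus M_0^+$, where $\phi$ is bijective on the first summand and topologically nilpotent on the second. Hence $\varprojlim M_0/\phi^nM_0=M_0^+$.

As $\phi$ is injective on $M_0$, the sequences

$$0\to Y/\phi^nY\to P\omega/\phi^nP\omega\to M_0/\phi^nM_0\to0$$

are exact. Passing to the limit, and using finite generation of $Y$, gives $\widehat P\omega/\widehat PY=M_0^+$.

Let $\xi\in\widehat X$. By Lemma 2.1 and the last equality, we can write

$$\pi^m\xi=\theta+y,\qquad \theta\in P\omega,\quad \operatorname{cl}(\theta)\in M_0^+,\quad y\in\widehat PY .$$

Both $\lambda(\xi)$ and $\lambda(\pi^Ny)$ are integral, so $\lambda(\theta)$ is bounded. Setting $x_1=x_2=\dots=0$ shows that $\sum_i\ell_{\theta_i}^{\phi^i}(x_0^{q^i})$ is bounded. This says that $\operatorname{cl}(\theta)$ vanishes in $\mathsf H(\widehat G)$.

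By Lemma 3.1, $\operatorname{cl}(\theta)=0$, that is, $\theta\in Y$. Hence $\pi^{m+N}\xi\in\widehat PX$. ∎

In the next lemma $\phi$ acts as the $q$-power map.

**Lemma 4.2.** *Let $Z$ be a smooth connected commutative algebraic group over $k$. Let $\psi_1,\dots,\psi_r:Z\to\mathbb G_a$ be homomorphisms that are linearly independent over $k\{\phi\}$. Then their expansions at the origin are linearly independent over $k\{\{\phi\}\}$.*

*Proof.* Put $\psi=(\psi_1,\dots,\psi_r)$, and let $\zeta_1,\dots,\zeta_f$ be a basis of $\mathbb F_q$ over $\mathbb F_p$. Consider

$$\Psi:Z^f\to\mathbb G_a^r,\qquad (z_s)\mapsto\sum_s\zeta_s\psi(z_s).$$

Its image $I$ is a closed subgroup that contains $\psi(Z)$ and is stable under multiplication by $\mathbb F_q$.

Suppose $I\ne\mathbb G_a^r$. Then some nonzero additive polynomial $b$ vanishes on $I$. As $k$ is perfect, we can write $b=\sum_{j=0}^{f-1}b_j^{p^j}$ with each $b_j$ an $\mathbb F_q$-linear polynomial. For $z\in I(\bar k)$ and $\zeta\in\mathbb F_q$ we have

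$$0=b(\zeta z)=\sum_j\zeta^{p^j}b_j(z)^{p^j}.$$

By linear independence of the automorphisms of $\mathbb F_q$, each $b_j$ vanishes on $I$. Thus $b_j(\psi)=0$, and the hypothesis forces $b_j=0$ for all $j$. This is a contradiction.

So $\Psi$ is a surjective homomorphism of smooth groups. It is therefore flat, and induces an injection of completed local rings at the origin. A relation over $k\{\{\phi\}\}$ is an $\mathbb F_q$-linear power series $a$ with $a(\psi)=0$. Such a series satisfies $a(\Psi)=0$, so $a=0$. ∎

**Proof of Theorem A(2).** By (3), $X/\pi X$ embeds in the maximal ideal of $\mathcal A/\pi$. That ideal is torsion-free over $k\{\phi\}$, as one sees from terms of lowest weight. The ring $k\{\phi\}$ is left and right Euclidean. So the finitely generated module $X/\pi X$ is free. Let $\Theta_1,\dots,\Theta_r\in X$ lift a basis, and regard them as characters of a single $J^nG$.

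Suppose $\xi\in\widehat X$ and $\pi\xi\in\widehat PX$. Write

$$\pi\xi=\sum_ja_j\Theta_j+\pi\xi',\qquad a_j\in\widehat P,\quad \xi'\in\widehat PX.$$

Apply $\lambda$ and reduce modulo $\pi$ to get $\sum_j\bar a_j\bar\Theta_j=0$. Lemma 4.2, applied to the special fibre of $J^nG$, shows that every $a_j$ is divisible by $\pi$. Hence $\xi\in\widehat PX$.

So $\widehat X/\widehat PX$ has no $\pi$-torsion. By Lemma 4.1 it is zero. ∎

## 5. Formal $\mathcal O$-modules

We prove Theorem A(3). Consider operators

$$\Pi=1+\sum_{i\ge1}C_i\phi^i,\qquad C_i\in M_g(K).$$

Applying $\Pi$ to the column $d\ell$ gives $g$ symbols whose constant terms form a basis of $\omega$. By Theorem A(2), $\Upsilon$ is surjective if and only if $\Pi(\ell(x_0))\in\mathcal A^g$ for some such $\Pi$.

**Suppose such a $\Pi$ exists.** Work in $K[[x]]$ with $\phi(x)=x^q$. By (2), $\Pi(\ell(a))$ is integral for every integral $a$ without constant term.

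Let $c\in\mathcal O$ and $b=[c](x)$. Since $\phi(c)=c$, the series $\Pi(\ell(b))=c\,\Pi(\ell(x))$ is integral. Assume that $b$ is integral in degrees less than $d$. Let $a$ be its truncation to those degrees, and let $b_d$ be its part of degree $d$. Because $\phi$ multiplies degrees by $q$,

$$\Pi(\ell(b))-\Pi(\ell(a))=b_d+(\text{terms of higher degree}).$$

So $b_d$ is integral. By induction, $\widehat G$ is a formal $\mathcal O$-module.

**Conversely, suppose $\widehat G$ is a formal $\mathcal O$-module.** The series $[\pi](x)=\pi x+\cdots$ is integral. By induction, $[\pi^m](\pi y)=\pi^{m+1}z$ with $z$ integral. So (1) gives

$$\ell(\pi y)=\pi^{-m}\ell(\pi^m\cdot\pi z)\in\pi R[[y]]^g.$$

Now let $a,b\in\mathcal B^g$ have no constant term and be congruent modulo $\pi$. Their difference in the formal group is divisible by $\pi$, so $\ell(a)-\ell(b)\in\pi\mathcal B^g$. The same holds for each $\ell^{\phi^i}$.

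Take any $\Pi$ with all $C_i\in\pi^{-1}M_g(R)$, and put

$$h(x)=\ell(x)+\sum_{i\ge1}C_i\,\ell^{\phi^i}(x^{q^i}).$$

Write $\equiv$ for congruence modulo integral series. Since $a^{q^i}$ and $\phi^i(a)$ agree modulo $\pi$, the previous paragraph gives

$$h(a)\equiv\Pi(\ell(a)). \tag{6}$$

Taking $a=x+_Gy$, and then $a=[c](x)$ for $c\in\mathcal O$, we obtain

$$h(x+_Gy)\equiv h(x)+h(y),\qquad h([c](x))\equiv c\,h(x).$$

Suppose $h$ is integral in degrees less than $d$, where $d\ge2$. Its degree $d$ part then satisfies

$$h_d(x+y)\equiv h_d(x)+h_d(y),\qquad (c^d-c)h_d\equiv0 .$$

Taking $c=\pi$ shows that $\pi h_d$ is integral. The two congruences then say that the reduction of $\pi h_d$ modulo $\pi$ is $\mathbb F_q$-linear.

So either $h_d$ is integral, or $d=q^i$ and $h_d\equiv\pi^{-1}Cx^{q^i}$ with $C\in M_g(R)$. In the second case replace $\Pi$ by $\Pi-\pi^{-1}C\phi^i$. This makes $h_d$ integral and changes nothing in lower degree.

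Starting from $\Pi=1$, we obtain in the limit an operator for which $h$ is integral. Then (6), with $a=x_0\in\mathcal A^g$, gives $\Pi(\ell(x_0))\in\mathcal A^g$. This completes the proof of Theorem A. ∎

## 6. The cokernel for semi-abelian groups

Let $G$ be semi-abelian. Let $G'=\operatorname{Spf}R\langle y\rangle$, with group law $\pi^{-1}(\pi y+_G\pi y')$. Its logarithm is $\pi^{-1}\ell(\pi y)$, so $\omega_{G'}=\pi^{-1}\omega$. We have $N^1G=(G')^\phi$, and hence $c(N^1G)=c(G')$.

Put $\Lambda=X(G')$. It consists of those $\theta\in P\omega_K$ for which $\sum_i\ell_{\theta_i}^{\phi^i}(\pi w_i)$ is integral. Comparison with (4) and (1) gives

$$L=\phi\Lambda,\qquad \pi^{\kappa-1}P\omega\subset\Lambda. \tag{7}$$

If $\kappa=0$, Lemma 2.1 applies to $G'$ with $m=0$. Thus

$$\Lambda=\pi^{-1}P\omega\qquad\text{when } e\le p-1. \tag{8}$$

**Lemma 6.1.** *We have $X=X_K\cap\Lambda$.*

*Proof.* Since $\phi X\subset L=\phi\Lambda$, we have $X\subset\Lambda$. It remains to show that $X\cap\pi\Lambda=\pi X$.

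Let $\Theta\in X\cap\pi\Lambda$. Then $\phi\Theta\in\pi L$, so $\bar\Theta^q$ vanishes on the special fibre of $N^nG$ for large $n$. That fibre is reduced, so $\bar\Theta$ vanishes on it too. Hence $\bar\Theta$ factors through a homomorphism $G_0\to\mathbb G_a$. This homomorphism is zero because $G_0$ is semi-abelian. ∎

**Proof of Theorem B.** By the lemma, $\mathcal M=\Lambda/X$ embeds in $M$. It is a lattice, because $\Lambda$ is finitely generated over $P$ and the slopes of $M$ are nonnegative. By (4) and (7), multiplication by $\phi$ identifies $\mathcal M$ semilinearly with $H_\delta(G)$, compatibly with Frobenius. In particular, $\mathcal M/\phi\mathcal M$ has length $t(G)$.

Since $\phi$ is injective on $\mathcal M$, we have an exact sequence

$$0\to X/\phi X\to\Lambda/\phi\Lambda\to\mathcal M/\phi\mathcal M\to0. \tag{9}$$

Apply Theorem A(1) to $G$ and to $G'$. Taking constant terms embeds the first two modules of (9) compatibly in $\pi^{-1}\omega$. Their colengths are $g+c(G)$ and $c(G')$. Therefore

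$$g+c(G)=c(G')+t(G).$$

By (7), $c(G')\le g\kappa$. By Lemma 3.1, $t(G)\le efg$. This proves the formula and the bounds.

If $e\le p-1$, then (8) and (9) give $\pi^{-1}\omega/\operatorname{im}\Upsilon\cong\mathcal M/\phi\mathcal M$. Multiplying by $\pi$ gives the stated description of $\operatorname{coker}\Upsilon$. Here we use that twisting by $\phi$ preserves the isomorphism type of a finite-length $R$-module.

For $G=\mathbb G_m$ we have $M=K\,d\log s$, so $t(G)=v(q)=ef$. The series $\Psi=\pi^{\kappa-1}\log(1+\pi y)$ is integral and nonzero modulo $\pi$. The reductions $\bar\Psi^{q^i}$ of the characters $\phi^i\Psi$ are linearly independent over $k$. Thus $\Lambda=\pi^{\kappa-1}P\omega$ and $c(G')=\kappa$.

So the bound is attained for $\mathbb G_m^g$. By Theorem A(2), it is attained whenever $\widehat G\cong\widehat{\mathbb G}_m^{\,g}$. ∎

## 7. Integral comparison with crystalline cohomology

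We prove Theorem C. Now $R=W=W(k)$ and $\pi=p$. Put $H=H^1_{\rm dR}(A/W)$. We use two more standard facts.

* By [MM], $H$ classifies pairs $(E,\sigma)$, where $E$ is an extension of $A$ by $\mathbb G_a$ and $\sigma$ is an invariant form on $E$ restricting to the standard form on $\mathbb G_a$. We fix the sign so that the class of $(E,\sigma)$ pulls back to $[\sigma]$ on $E$. The theorem does not depend on this choice.
* By [Od], the Hodge subspace of $H/pH$ is the image of Verschiebung. Equivalently, $F(\omega+pH)=pH$.

**Step 1: the image of $\Phi$.** For $\theta\in L$, the class $\Phi(\theta)$ is the following pair $(E,\sigma)$; see [BS] or [GPS, §3.2]. The extension $E$ is the pushout of $J^nA$ along $\theta$. The pullback of $\sigma$ to $J^nA$ restricts to the differential of $\theta$ on $N^nA$, and it vanishes in the $x_0$-direction at the origin.

This pullback is therefore $\sigma_\theta$. By (5) and the injectivity of $u^*$, we have $\Phi(\theta)=\operatorname{cl}(\theta)$.

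Since $F$ is injective on $M$, Proposition 3.2 and Lemma 6.1 show that the kernel of $\operatorname{cl}$ on $L=\phi\Lambda$ is $\phi X$. So $\Phi$ is injective. By (8), its image is

$$H'=\sum_{i\ge1}p^{-1}F^i\omega .$$

This description commutes with extension of $k$, so we now assume $k=\bar k$.

Write $H=H^{\rm u}\oplus H^+$ for the decomposition into unit-root and positive-slope parts. The equality $F(\omega+pH)=pH$ gives $H=H'+FH$. Hence $H=H'+F^nH$ for all $n$. For large $n$ we have $F^nH\subset H^{\rm u}+pH$, so Nakayama's lemma gives

$$H=H'+H^{\rm u}. \tag{10}$$

In particular $F$ is surjective, and therefore bijective, on the finitely generated module $Q=H/H'$.

**Step 2: a pairing.** Let $E$ be a group with an invariant form $\sigma$, and let $z\in E(W)$ have reduction of $p$-power order. Put $\log_\sigma z=p^{-n}\ell_\sigma(p^nz)$ for $n$ large. This is additive in $z$ and functorial in $(E,\sigma)$. For integral $\sigma$, (1) shows that it maps $\widehat E(pW)$ into $pW$.

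For $c=(E,\sigma)\in H$ and $a\in A(k)[p^\infty]$, define

$$\langle c,a\rangle=\log_\sigma z\in K/W,$$

where $z\in E(W)$ is any point above $a$. Two choices of $z$ differ by an element of $\mathbb G_a(W)+\widehat E(pW)$, so this is well defined. It is additive in $a$. Baer sums and pushouts show that it is $W$-linear in $c$.

We first compute the pairing on $H'$. Let $\tilde a\in A(W)$ lift $a$. Its canonical lift to $J^nA(W)$ has ghost components $\phi^i(\tilde a)$. Taking for $z$ the image of this lift in the pushout, we get

$$\langle\operatorname{cl}(\theta),a\rangle=\sum_i\phi^i(\log_{\theta_i}\tilde a)\pmod W,\qquad \theta\in L=p^{-1}\phi P\omega. \tag{11}$$

Next we compute it on $H^{F=1}$. By (F2), this group is $H^1_{\text{ét}}(A_0,\mathbb Z_p)$. An element is a compatible family $\chi$ of homomorphisms $\chi_n:A(k)[p^n]\to\mathbb Z/p^n$.

Let $A_n\to A$ be the étale isogeny lifting the iterated Verschiebung $A_0^{(p^n)}\to A_0$. Identify its kernel with $A(k)[p^n]$ by the iterated Frobenius. Modulo $p^n$, the pair $(E,\sigma)$ attached to $\chi$ is the pushout of $A_n$ along $\chi_n$, and $\sigma$ pulls back to zero on $A_n$.

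Let $a\in A(k)[p^n]$, and choose $b\in A_n(W)$ above $a$. Frobenius and Verschiebung compose to $p$. So $p^nb=b'+y$, where $b'$ is the point of the kernel corresponding to $a$, and $y\in\widehat A_n(pW)$.

Choose $z\in E(W)$ lifting the image of $b$ in $E(W/p^n)$. Since $pW$ has divided powers, formal logarithms modulo $p^n$ are functorial for homomorphisms over $W/p^n$. Thus $y$ contributes $0$ to $\log_\sigma(p^nz)$ modulo $p^n$, while $b'$ contributes $\chi_n(a)$. Therefore

$$\langle\chi,a\rangle=p^{-n}\chi_n(a). \tag{12}$$

**Step 3: the cokernel.** By (11) and (12), the identity $\langle Fc,a\rangle=\phi\langle c,a\rangle$ holds on $H'$ and on $H^{\rm u}=H^{F=1}\otimes W$. By (10), it holds on all of $H$.

Every Frobenius-equivariant linear map $H\to K/W$ kills $H^+$. So the pairing defines a map

$$A(k)[p^\infty]\to\operatorname{Hom}_{W,F}(H,K/W)=\operatorname{Hom}(H^{F=1},\mathbb Q_p/\mathbb Z_p),$$

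and (12) shows that it is bijective.

By (11), a point $a$ annihilates $H'$ if and only if $\log_\eta\tilde a\in pW$ for every $\eta\in\omega$.

The logarithm $\ell:\widehat A(pW)\to pW^g$ is surjective, including when $p=2$. Indeed, with $A'$ as in §6, the series $p^{-1}\ell(py)$ is an étale homomorphism $A'\to\mathbb G_a^g$. It is therefore surjective on $k$-points, and by Hensel's lemma on $W$-points.

Hence $a$ annihilates $H'$ if and only if some lift $\tilde a$ has logarithm zero. The logarithm is injective near the origin, so this happens exactly when some lift has $p$-power order. We have shown that

$$\operatorname{Hom}_{W,F}(Q,K/W)=\Gamma_A .$$

Since $F$ is bijective on $Q$ and $k$ is algebraically closed, Lang's theorem gives $Q=Q^{F=1}\otimes_{\mathbb Z_p}W$. Thus $\Gamma_A$ is the Pontryagin dual of $Q^{F=1}$, and

$$Q\cong\operatorname{Hom}(\Gamma_A,\mathbb Q_p/\mathbb Z_p)\otimes_{\mathbb Z_p}W .$$

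This proves Theorem C. ∎
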